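# A Cartier-operator proof of Bitoun's length formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bitoun computed the $D$-module length and the unit $F$-module length of $R[1/g]/R$ for the reductions modulo $p\gg0$ of an isolated hypersurface singularity. His proof rests on Hara's computation of the tight closure of zero. We prove the full theorem without tight closure, without the structure theory of $F$-modules, and without Kodaira-type vanishing. The main point is that the Cartier operator kills exact forms. This allows Serre vanishing to replace Hara's theorem.

## 1. Introduction

### Notation

Fix $n\ge2$. For a perfect field $k$ of characteristic $p>0$, put $R=k[x_0,\dots,x_n]$ and $\mathfrak m=(x_0,\dots,x_n)$. Let $D$ be the ring of Grothendieck differential operators on $R$. The module $H^1_g(R)=R[1/g]/R$ is a $D$-module, and it is a unit $F$-module with $F(h)=h^p$. Its unit $F$-submodules are the $R$-submodules $N$ with $N=R\cdot F(N)$.

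A finite-dimensional $k$-space $U$ with a $p$-linear or $p^{-1}$-linear operator $\varphi$ has a Fitting decomposition $U=U^*\oplus U_{\rm nil}$. The operator is bijective on the *stable part* $U^*=\bigcap_e\varphi^e(U)$ and nilpotent on $U_{\rm nil}$.

Let $M$ be a finite-length $R$-module supported at the origin, with a Frobenius action $F$. Then $\mathfrak mM\subset M_{\rm nil}$, because $F^e(\mathfrak mM)\subset\mathfrak m^{p^e}M$. Put $M_{\rm red}=M/M_{\rm nil}$.

Lyubeznik's *quasilength* $\operatorname{ql}(M)$ [Ly, §4] is the length of any chain $0=M_0\subset\dots\subset M_s=M$ of $F$-stable submodules for which each $(M_i/M_{i-1})_{\rm red}$ is a simple $k[F]$-module. It is $0$ if $M_{\rm red}=0$. Pulling back a composition series of $M_{\rm red}$ gives such a chain, so
$$\operatorname{ql}(M)=\operatorname{length}_{k[F]}M_{\rm red}.\tag{1}$$

### The theorem

**Theorem A** (Bitoun [Bi, Theorem 2]). *Let $L$ be a field of characteristic $0$. Let $g\in L[x_0,\dots,x_n]$ be absolutely irreducible, with the origin as the only singular point of $Z=\{g=0\}$. Let $\pi:X\to\operatorname{Spec}\mathcal O_{Z,0}$ be any resolution, with closed fibre $Y$. There is a finitely generated subring $B\subset L$, over which $g$ and the resolution are defined, such that the following holds for every closed point $u\in\operatorname{Spec}B$, with $k=k(u)$.*

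*(i) The unit $F$-module length of $H^1_{g_u}(R)$ is*
$$1+\operatorname{ql}H^{n-1}(X_u,\mathcal O_{X_u})=1+\operatorname{ql}H^{n-1}(Y_u,\mathcal O_{Y_u}).$$

*(ii) Its $D$-module length is*
$$1+\operatorname{ql}\big(\bar k\otimes H^{n-1}(X_u,\mathcal O_{X_u})\big)=1+\dim_{\bar k}\big(\bar k\otimes H^{n-1}(Y_u,\mathcal O_{Y_u})\big)^*.$$

### Earlier proofs

Bitoun's proof combines the following results:

- Blickle's intersection homology $D$-module and its description by tight closure [Bl2];
- Lyubeznik's duality functor [Ly];
- Hara's theorem that, for $p\gg0$, the tight closure of zero in top local cohomology is $H^{n-1}(X_u,\mathcal O_{X_u})$ [Ha, Theorem 4.7];
- Blickle's comparison of $F$-lengths and $D$-lengths [Bl1], and Kashiwara's equivalence.

Hara's theorem, like the related work of Mehta and Srinivas [MS], itself depends on test elements and on a vanishing theorem of Akizuki–Nakano type.

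Katzman, Ma, Smirnov and Zhang [KMSZ, Theorem 4.3] express the $D$-module length through the stable part of top local cohomology. They treat complete or graded isolated singularities in any codimension and for every $p$. They also use [Bl2] and [Ly], and their formula does not involve a resolution. The stable dimension is studied further in the recent preprint [FS]. I know of no earlier proof of Theorem A that avoids Hara's theorem.

### What is new

The proof below uses none of the results in the list above. Its inputs are the Cartier operator on top forms, Grothendieck duality, Serre's theorems on projective morphisms, and standard facts on resolutions and spreading out. There are two simplifications.

1. Lengths do not see nilpotent parts, so Hara's theorem is needed only after applying the Cartier operator. That weaker statement has a short direct proof (Lemmas 1 and 2).
2. One explicit linear map classifies all submodules (Proposition 3). It gives both lengths at once, without completing or extending the ground field.

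We obtain the following more precise statement in a fixed characteristic. It assumes no lifting to characteristic $0$.

**Theorem B.** *Let $k$ be perfect of characteristic $p$. Let $g\in\mathfrak m$ be irreducible, with $Z=\{g=0\}$ smooth away from the origin. Let $\pi:X\to Z$ be a projective resolution that is an isomorphism away from the origin, such that $E=\pi^{-1}(0)_{\rm red}=\sum E_i$ is a simple normal crossing divisor. Suppose there is a divisor $G=\sum a_iE_i$ such that:*

*(a) $0\le a_i<p$ for all $i$;*

*(b) $H^j\big(X,\Omega^l_X(\log E)(-E-G)\big)=0$ for all $j>0$ and all $l$;*

*(c) every global section of $\omega_X(-G)$ is the pullback of a polynomial $n$-form on $\mathbb A^{n+1}$.*

*Put $M=H^{n-1}(X,\mathcal O_X)$. Then the nonzero $D$-submodules of $H^1_g(R)$ are in inclusion-reversing bijection with the $k$-subspaces of $M_{\rm red}$. The nonzero unit $F$-submodules correspond to the $F$-stable subspaces.*

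Sections 2–4 prove Theorem B and keep its hypotheses. Section 5 deduces Theorem A.

**Borrowed ideas.** The quasi-isomorphism in Lemma 1 is a form of [Ha, Lemma 3.3], proved by the classical residue homotopy (cf. [EV, §2]). Lemma 2 is an elementary case of the Hochster–Huneke principle that Jacobian elements are test elements. Formula (3) is the Frobenius descent calculation used in [ABL]. Working with Cartier modules up to nilpotence follows [BB].

## 2. The Cartier operator

We write $q=p^e$ and $\mathbf 1=(1,\dots,1)$.

On a smooth $k$-variety, the Cartier operator $C$ is a canonical additive operator on regular, and on rational, top-degree forms [BK, §1.3]. It kills exact forms and satisfies $C(a^p\omega)=aC(\omega)$. In any local étale coordinates $t_1,\dots,t_d$, with $dt=dt_1\wedge\dots\wedge dt_d$,
$$C^e(t^{(q-1)\mathbf 1}dt)=dt,\qquad C^e(t^\alpha dt)=0\quad\text{unless all }\alpha_i\equiv-1 \pmod q.\tag{2}$$

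Put $A=R/(g)$ and $H=R[1/g]/R$. Identify functions with top forms by means of $dx_0\wedge\dots\wedge dx_n$. Then $C$ acts on $R$, on $R[1/g]$ and on $H$.

### Differential operators

If $I\subset H$ is an $R$-submodule, then so is $C^eI$. Write $I^{[q]}=R\cdot F^e(I)$.

Recall that $D$ is the increasing union of the rings $D_e=\operatorname{End}_{R^q}(R)$. By (2), the operators
$$h\longmapsto x^\alpha F^eC^e\big(x^{(q-1)\mathbf 1-\beta}h\big),\qquad 0\le\alpha_i,\beta_i<q,$$
are the matrix units for the monomial basis of $R$ over $R^q$. So $D_e$ consists of the sums of operators $h\mapsto aF^eC^e(bh)$ with $a,b\in R$. By $R^q$-linearity, these act on $R[1/g]$ and $H$ by the same formula. Also $C^e(aF^eh)=C^e(a)h$ and $C^eR=R$. Hence
$$D_eI=(C^eI)^{[q]},\qquad C^e(I^{[q]})=I,\qquad C^e(D_eI)=C^eI.\tag{3}$$

### Three modules of forms

Let $W=g^{-1}R/R\subset H$. This is a free $A$-module of rank one. It is $C$-stable, since $C(h/g)=C(hg^{p-1})/g$.

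The Poincaré residue $\frac{dg}{g}\wedge\eta\mapsto\eta|_Z$ identifies $W$ with the dualizing module of $A$. The hypersurface $Z$ is normal by Serre's criterion, so this is the module of regular $n$-forms on $Z\smallsetminus\{0\}$. The residue commutes with $C$, by (2) applied in coordinates $g,t_1,\dots,t_n$ at a smooth point of $Z$.

Let $P$ be the module of restrictions to $Z$ of polynomial $n$-forms, and let $V=H^0(X,\omega_X)$. Then
$$P\subset V\subset W,\qquad CV\subset V.$$
The generators $dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n$ of $P$ are the residues of $\pm\partial_ig/g$. Thus $W/P$, and hence $W/V$, has finite length and is supported at the origin.

## 3. Two lemmas

**Lemma 1.** *We have $CV\subset CP$, and $C$ acts as zero on $H^j(X,\omega_X)$ for $j>0$.*

*Proof.* For an effective divisor $\Delta$ supported on $E$, let
$$K_\Delta=\Omega^\bullet_X(\log E)(-\Delta),$$
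a subcomplex of the logarithmic de Rham complex. We first show that $K_{E+G}\subset K_E$ is a quasi-isomorphism.

Pass from $E$ to $E+G$ by adding one component at a time. At a step from $\Delta$ to $\Delta+E_i$, the multiplicity $a$ of $E_i$ in $\Delta$ satisfies $1\le a\le a_i<p$. Choose local coordinates in which $E$ is a union of coordinate hyperplanes, $E_i=\{t_1=0\}$, and $\Delta$ is defined by a monomial $t^\Delta$.

Contraction $\iota$ with $t_1\partial/\partial t_1$ preserves $K_\Delta$ and $K_{\Delta+E_i}$. The Lie derivative $d\iota+\iota d$ kills the standard basis of logarithmic forms, and it acts on coefficients by
$$t^\Delta f\longmapsto t^\Delta\big(af+t_1\,\partial f/\partial t_1\big).$$
So on $K_\Delta/K_{\Delta+E_i}$, multiplication by the unit $a$ is locally null-homotopic. This quotient is therefore acyclic, as required.

The top term of $K_E$ is $\omega_X$. Since $C$ kills exact forms, there are maps of complexes of abelian sheaves
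$$\omega_X[-n]\hookrightarrow K_E\xrightarrow{\ C\ }\omega_X[-n].$$
Thus the action of $C$ on $H^j(X,\omega_X)$ factors through
$$\mathbb H^{n+j}(X,K_E)\cong\mathbb H^{n+j}(X,K_{E+G}).$$
By (b), the right side is computed by the complex of global sections of $K_{E+G}$. It is therefore zero for $j>0$, which proves the second assertion. For $j=0$, each of its classes is represented by a global section of the top term $\omega_X(-G)$. Hence
$$CV\subset C\big(H^0(X,\omega_X(-G))\big)\subset CP$$
by (c). ∎

**Lemma 2.** *If $I\subset H$ is a nonzero $R$-submodule, then $P\subset C^eI$ for all $e\gg0$.*

*Proof.* It suffices to treat each nonzero generator of $P$, say $\eta=dx_1\wedge\dots\wedge dx_n$. Since $\eta\neq0$, the functions $x_1,\dots,x_n$ are étale coordinates on a dense open subset of $Z$.

Multiplying a nonzero element of $I$ by a suitable power of $g$ shows that $I\cap W\ne0$. So $\{a\in A:a\eta\in I\}$ is a nonzero ideal. The domain $A$ is algebraic over $k[x_1,\dots,x_n]$, so this ideal contains a nonzero $c\in k[x_1,\dots,x_n]$.

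Scale $c$ so that one of its monomials $x^\beta$ has coefficient $1$. For $q>\deg c$, formula (2) in the coordinates $x_1,\dots,x_n$ gives
$$\eta=C^e\big(x^{(q-1)\mathbf 1-\beta}c\,\eta\big)\in C^eI.\qquad∎$$

Together, the two lemmas give
$$CV\subset C^eI\quad\text{for every nonzero $R$-submodule $I\subset H$ and all }e\gg0.\tag{4}$$

## 4. The submodules of $H$

Let $S=(W/V)^*$ be the stable part for $C$. It is killed by $\mathfrak m$, because $x_iC^ew=C^e(x_i^qw)=0$ for $w\in W/V$ and large $e$.

Let $I\subset H$ be a finitely generated $R$-submodule. For large $e$ we have $I\subset g^{-q}R/R$, so $C^eI\subset W$. For still larger $e$, the image of $C^eI$ in $W/V$ lies in $S$. Since $C$ is bijective on $S$, we can define
$$\rho:H\to S,\qquad \rho(h)=(C|_S)^{-e}\big(C^eh\bmod V\big)\quad(e\gg0).$$
This does not depend on $e$. The map $\rho$ is $k$-linear and commutes with $C$. For finitely generated $I$, a single $e$ works for all elements of $I$, so
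$$(C^eI+V)/V=C^e\rho(I)\qquad(e\gg0).\tag{5}$$

**Proposition 3.** *The map $N\mapsto\rho(N)$ is an isomorphism from the ordered set of nonzero $D$-submodules of $H$ onto that of $k$-subspaces of $S$. The nonzero unit $F$-submodules correspond to the $C$-stable subspaces.*

*Proof.* *The map reflects inclusions.* Let $N,N'$ be nonzero $D$-submodules with $\rho(N')\subset\rho(N)$. Choose a nonzero finitely generated $R$-submodule $I\subset N$ with $\rho(I)=\rho(N)$. For $h\in N'$ we have $\rho(Rh)\subset\rho(I)$. By (5), $C^e(Rh)\subset C^eI+V$ for $e\gg0$. Applying $C$ and using (4) gives
$$C^{e+1}(Rh)\subset C^{e+1}I+CV=C^{e+1}I.$$
By (3), $h\in D_{e+1}I\subset N$. Thus $N'\subset N$. In particular, the map is injective.

*The map is surjective.* Let $S'\subset S$ be a subspace, and let $I$ be its preimage under $W\to W/V$. Since $\mathfrak mS=0$, this is an $R$-submodule. It is nonzero because it contains $V$, and $\rho(I)=S'$. The last identity in (3) gives $\rho(DI)=\rho(I)=S'$.

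*Unit submodules.* If $N=N^{[p]}$, then $N=N^{[q]}$ for all $e$, and (3) gives $D_eN=N$. So unit $F$-submodules are $D$-submodules.

Now let $N$ be any nonzero $D$-submodule. Then $N^{[p]}$ is one too, since (3) gives $C(N^{[p]})=N$ and
$$D_{e+1}(N^{[p]})=(C^eN)^{[pq]}=(D_eN)^{[p]}=N^{[p]}.$$
Moreover $C\rho(N^{[p]})=\rho(N)$. By injectivity, $N^{[p]}=N$ if and only if $C\rho(N)=\rho(N)$. ∎

It remains to identify $S$, which is a standard duality computation. For a finite-length $A$-module $T$, put $T^\vee=\operatorname{Hom}_k(T,k)$. If $T$ has a Frobenius action, let $C$ act on $T^\vee$ by $(C\lambda)(t)=\lambda(Ft)^{1/p}$.

**Lemma 4.** *There is a $C$-equivariant isomorphism $S\cong(M_{\rm red})^\vee$.*

*Proof.* Put $\mathbb D=R\operatorname{Hom}_A(-,W)$. Grothendieck duality [RD, Ch. VII] gives
$$\mathbb D\,R\Gamma(X,\mathcal O_X)=R\Gamma(X,\omega_X),\qquad \mathbb DA=W,\qquad \mathbb DT=T^\vee[-n]$$
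for $T$ of finite length. Duality is compatible with composition of proper morphisms, and on a smooth variety the trace of Frobenius is the Cartier operator [BS, §3]. So these identifications turn Frobenius actions into the operators $C$.

Since $A$ is normal, there is a Frobenius-equivariant triangle
$$A\to R\Gamma(X,\mathcal O_X)\to Q,\qquad Q=\tau_{\ge1}R\Gamma(X,\mathcal O_X).$$
The cohomology of $Q$ has finite length, so $H^1(\mathbb DQ)=H^{n-1}(Q)^\vee=M^\vee$. The dual triangle gives a $C$-equivariant exact sequence
$$V\to W\to M^\vee\to H^1(X,\omega_X).$$
The first map is the inclusion, since it is the identity away from the origin. By Lemma 1, $C$ kills the last term. Thus
$$C(M^\vee)\subset W/V\subset M^\vee.$$
So $S$ is the stable part of $M^\vee$, which is $(M_{\rm red})^\vee$ by the Fitting decomposition. ∎

**Proof of Theorem B.** Taking annihilators matches the subspaces of $(M_{\rm red})^\vee$ with those of $M_{\rm red}$ and reverses inclusions. It matches $C$-stable subspaces with $F$-stable ones. Now apply Proposition 3 and Lemma 4. ∎

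## 5. Proof of Theorem A

**Step 1: choose $G$ in characteristic zero.** By Hironaka [Hi], there is an ideal $\mathfrak a$ on $Z$, cosupported at the origin, whose blow-up $X'$ is smooth and satisfies $\mathfrak a\mathcal O_{X'}=\mathcal O(-G_1)$ with $E=(G_1)_{\rm red}$ a simple normal crossing divisor. Take $G=rG_1$ with $r\gg0$.

The divisor $-G_1$ is ample over the affine variety $Z$, so (b) holds by Serre vanishing.

For (c), put $V_r=H^0(X',\omega_{X'}(-rG_1))$. The module $\bigoplus_{r\ge0}V_r$ is finitely generated over $\bigoplus_{r\ge0}\mathfrak a^r$ [EGA, III, §3.3]. Hence $V_r\subset\mathfrak a^{r-r_0}V_0$ for some $r_0$ and all $r\ge r_0$. The quotient of $V_0$ by the pullbacks of polynomial forms is supported at the origin, so a power of $\mathfrak a$ kills it. This gives (c) for large $r$.

**Step 2: spread out.** Choose a finitely generated ring $B\subset L$ over which all these data are defined, together with an extension of $\pi$ over a neighbourhood of the origin. After enlarging $B$, the geometric hypotheses of Theorem B hold for $X'_u\to Z_u$ in every closed fibre, and each $\pi_u$ is a resolution [EGA, IV, §§8, 9, 17]. Absolute irreducibility of $g$ is used here, to keep $g_u$ irreducible. The fields $k(u)$ are finite, hence perfect. Inverting $(\max a_i)!$ gives (a).

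For (b) and (c) we use the usual base-change argument. Let $\mathcal F$ be a $B$-flat coherent sheaf on a scheme that is proper over a finitely generated $B$-algebra. Suppose its higher cohomology vanishes over $L$. Its higher cohomology modules are finitely generated over that algebra, so they vanish after inverting one nonzero element of $B$. A finite affine Čech complex is then a bounded complex of flat $B$-modules that is exact in positive degrees. Consequently
$$H^j(\mathcal F_u)=0\quad(j>0),\qquad H^0(\mathcal F_u)=H^0(\mathcal F)\otimes_Bk(u).\tag{6}$$

Applied to the sheaves in (b), this gives (b) in every closed fibre. For $l=n$, it also shows that $H^0(\omega(-G))$ commutes with passage to the fibres. After localizing $B$, each of the finitely many generators of this module is the pullback of a polynomial form over $B$. This gives (c).

Theorem B therefore applies to every $X'_u$. Put $M=H^{n-1}(X'_u,\mathcal O)$. A maximal chain of submodules of $H^1_{g_u}(R)$ consists of $0$ followed by a maximal chain of nonzero submodules. Using (1), we get
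$$\operatorname{length}_{\text{unit }F}H^1_{g_u}(R)=1+\operatorname{ql}(M),\qquad \operatorname{length}_DH^1_{g_u}(R)=1+\dim_kM_{\rm red}.\tag{7}$$

**Step 3: pass to the given resolution.** Near the origin, choose a resolution $X''$ over $L$ that dominates both $X$ and $X'$. A proper birational morphism $\mu$ of smooth varieties in characteristic $0$ satisfies $R\mu_*\mathcal O=\mathcal O$ [Hi]. Enlarge $B$ and apply (6) over finite affine covers of $X$ and $X'$. The same identity then holds in the closed fibres for both morphisms from $X''$. Pullback gives Frobenius-equivariant isomorphisms
$$H^{n-1}(X_u,\mathcal O)\cong H^{n-1}(X''_u,\mathcal O)\cong M.$$

**Step 4: pass to $Y_u$ and to $\bar k$.** This last step is as in [Bi]. The fibres of $\pi_u$ have dimension at most $n-1$, so $H^{n-1}(X_u,-)$ is right exact on coherent sheaves. Apply it to
$$\mathcal O_{X_u}^{\,n+1}\xrightarrow{(x_0,\dots,x_n)}\mathcal O_{X_u}\to\mathcal O_{Y_u}\to0.$$
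This gives $H^{n-1}(Y_u,\mathcal O)=M/\mathfrak mM$. Since $\mathfrak mM\subset M_{\rm nil}$, we have $(M/\mathfrak mM)_{\rm red}=M_{\rm red}$. Part (i) now follows from (1) and (7).

The Fitting decomposition commutes with extension to $\bar k$. A bijective $p$-linear operator on a finite-dimensional $\bar k$-space has a basis of fixed vectors [Mu, §14], so the length of such a space over $\bar k[F]$ is its dimension. Hence
$$\operatorname{ql}(\bar k\otimes M)=\dim_kM_{\rm red}=\dim_{\bar k}\big(\bar k\otimes H^{n-1}(Y_u,\mathcal O)\big)^*.$$
With (7), this proves (ii). ∎

## References

[ABL] J. Àlvarez Montaner, M. Blickle, G. Lyubeznik, *Generators of $D$-modules in positive characteristic*, Math. Res. Lett. 12 (2005).

[Bi] T. Bitoun, *Length of local cohomology in positive characteristic and ordinarity*, arXiv:1706.02843.

[Bl1] M. Blickle, *The $D$-module structure of $R[F]$-modules*, Trans. Amer. Math. Soc. 355 (2003).

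[Bl2] M. Blickle, *The intersection homology $D$-module in finite characteristic*, Math. Ann. 328 (2004).

[BB] M. Blickle, G. Böckle, *Cartier modules: finiteness results*, J. Reine Angew. Math. 661 (2011).

[BS] M. Blickle, K. Schwede, *$p^{-1}$-linear maps in algebra and geometry*, in *Commutative Algebra*, Springer, 2013.

[BK] M. Brion, S. Kumar, *Frobenius Splitting Methods in Geometry and Representation Theory*, Birkhäuser, 2005.

[EGA] A. Grothendieck, J. Dieudonné, *Éléments de géométrie algébrique* III and IV, Publ. Math. IHÉS, 1961–1967.

[EV] H. Esnault, E. Viehweg, *Lectures on Vanishing Theorems*, Birkhäuser, 1992.

[FS] *Frobenius stability and the D-module structure of local cohomology*, preprint, arXiv:2612.02648.

[Ha] N. Hara, *A characterization of rational singularities in terms of injectivity of Frobenius maps*, Amer. J. Math. 120 (1998).

[Hi] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero*, Ann. of Math. 79 (1964).

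[KMSZ] M. Katzman, L. Ma, I. Smirnov, W. Zhang, *$D$-module and $F$-module length of local cohomology modules*, arXiv:1609.01643.

[Ly] G. Lyubeznik, *$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$*, J. Reine Angew. Math. 491 (1997).

[MS] V. B. Mehta, V. Srinivas, *A characterization of rational singularities*, Asian J. Math. 1 (1997).

[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[RD] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, Springer, 1966.
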